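\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Thresholds with a doping profile and swirl]{Sharp thresholds for radial pressureless Euler-Poisson systems in all dimensions, with a doping profile and swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient pointwise condition for global regularity of the radial, repulsive, pressureless Euler-Poisson system. It holds in every dimension $N\geq2$ and for a variable radial background $c$. Swirl is allowed for $N=2,4$, and in all even dimensions when $c$ is constant. This extends a theorem of Bhatnagar and Liu, which requires $N=4$, a constant background, no swirl and a periodicity assumption. For $N=4$ and constant $c$, our condition is one explicit quadratic inequality. We prove that in every other case the data of global solutions form a nowhere dense set. The main step is a rigidity theorem for the period function near a single orbit, which requires no analyticity of $c$. We also settle a conjecture of Rozanova that a variable background makes every nontrivial radial solution blow up. For real analytic backgrounds it is true when $N=4$ and false in all other dimensions $N\geq2$.
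\end{abstract}
\maketitle

\section{Introduction}

We consider the pressureless Euler-Poisson (EP) system
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+\nabla\cdot(\rho\bu)=0,\qquad t>0,\ \bx\in\R^N,\\
&\bu_t+(\bu\cdot\nabla)\bu=-k\nabla\phi,\\
&-\Delta\phi=\rho-c,
\end{align}
\end{subequations}
with $k>0$. It describes cold electrons moving through fixed ions, whose density $c=c(\bx)$ is called the background or doping profile. The critical threshold problem asks which initial data produce global smooth solutions (subcritical data) and which lead to breakdown in finite time (supercritical data).

For $N=1$ and constant $c$, Engelberg, Liu and Tadmor \cite{ELT} showed that the subcritical data are those with $u_{0x}^2<k(2\rho_0-c)$. Variable backgrounds in one dimension are studied in \cite{BL20,CKKT,R24a}. In higher dimensions, exact results mostly concern symmetric solutions. We take
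\begin{equation}\label{ansatz}
\rho=\rho(t,r),\qquad \phi=\phi(t,r),\qquad \bu=u(t,r)\frac{\bx}{r}+v(t,r)\frac{J\bx}{r},\qquad r=|\bx|.
\end{equation}
Here $J$ is a fixed orthogonal matrix with $J^2=-I$, and the swirl $v$ is absent if $N$ is odd. For $c=c(r)$, system \eqref{EP} becomes
\begin{subequations}\label{rad}
\begin{align}
&\rho_t+r^{1-N}(r^{N-1}\rho u)_r=0,\label{mass}\\
&u_t+uu_r=\frac{v^2}{r}-k\phi_r,\label{mom}\\
&(rv)_t+u(rv)_r=0,\label{ang}\\
&-(r^{N-1}\phi_r)_r=r^{N-1}(\rho-c).\label{poi}
\end{align}
\end{subequations}

The earlier threshold results for \eqref{rad} assume that $v=0$ and that $c$ is constant. The case $c=0$ is treated in \cite{ELT,Ma,WTB,Tan,BL}. For $c>0$ the particles oscillate, and Dawson \cite{Da} observed that neighbouring particles with different periods must eventually cross. Rozanova \cite{R23} showed that general small perturbations of the equilibrium blow up when $N\neq1,4$. Carrillo and Shu \cite{CS} found an exact criterion for compactly supported clouds when $N\neq4$. Their proof uses the scaling law and the analyticity of the period, and both are lost for a general smooth background.

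For $N=4$, Bhatnagar and Liu \cite[Theorem 2.1]{BL} obtained a sharp threshold, described through two auxiliary initial value problems, under the assumption that a certain Hill equation has only periodic solutions. The oscillations are in fact isochronous in this dimension \cite{CS,R24b}. Rozanova \cite{R24b} derived an unconditional criterion, in the form of an algorithm; see also \cite{RT}. Two questions remain in these works. Swirl is listed as an open direction in \cite[Section 8]{BL}. For a variable radial background, Rozanova \cite[Section 7]{R24a} conjectured that every nontrivial radial solution blows up.

Our results are, informally, the following.
\begin{itemize}
\item We determine the subcritical region $\Theta_N$ for every $N\geq2$, with a variable background and with swirl (Theorem \ref{thmmain}).
\item For $N=4$ and constant $c$, the solution is global exactly when
\[
\Big(u_0'-\frac{u_0}{r}\Big)^2<k(2\rho_0-\bar\rho_0)+\frac{4v_0v_0'}{r}\qquad\text{for all }r>0,
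\]
where $\bar\rho_0(r)$ is the mean of $\rho_0$ over the ball of radius $r$ (Theorem \ref{thmfour}).
\item For every other pair $(N,c)$, an open dense set of data leads to breakdown. The instability can be localized near a single sphere (Theorem \ref{thmrigid} and Corollary \ref{corgen}).
\item For analytic backgrounds, Rozanova's conjecture holds if and only if $N=4$ (Theorem \ref{thmnontriv}).
\end{itemize}

\subsection{Roadmap}
\begin{itemize}
\item The shell that starts at radius $\beta$ has radius $R(t,\beta)$ and oscillates in a potential well. Its period $T$ depends on the enclosed mass $m$, the angular momentum $L$ and the energy $E$. The solution is regular as long as $\eta=\partial_\beta R$ is positive.
\item If the derivative of $T$ in $\beta$ is nonzero, then $\eta$ has linearly growing oscillations. This is the mechanism of \cite{Da,CS}.
\item Otherwise $\eta$ is periodic, and its sign is decided at the turning points and at the zero of a function $A$. This function, and the use of its zero, extend an idea of \cite{BL}.
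\item An open set of subcritical data makes $T$ constant near some $(m_0,E_0)$. The corresponding orbit may be large, so expansions at the bottom of the well do not apply. We show that constancy of $T$ propagates down to the bottom. The proof uses Abel inversion, as do several proofs of theorems of Bertrand type (see \cite{SV}), together with a convexity argument.
\item An exact formula for the frequency, \eqref{freq} below, then forces $N=4$ and a constant background.
\end{itemize}

\section{Main Results}

Throughout, $N\geq2$, $k>0$, and $c\in C^\infty(\R^N)$ is radial, with $\inf c>0$ and with $c$, $\nabla c$ bounded. Swirl is allowed if $N\in\{2,4\}$, or if $N$ is even and $c$ is constant. In the other cases $v\equiv0$.

Data $(\rho_0,\bu_0)$ of the form \eqref{ansatz} are \emph{admissible} if they are smooth on $\R^N$ and
\[
\rho_0\geq0,\qquad\rho_0(0)>0,\qquad \rho_0-c,\ \nabla\phi_0,\ \bu_0,\ \nabla\bu_0\to0\quad\text{as }r\to\infty.
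\]
The decay holds if $(\rho_0-c,\bu_0)\in H^s\times H^{s+1}$ with $s>N/2$, as in \cite{BL}. Without swirl, the condition $\rho_0(0)>0$ excludes no global solution: if $\rho_0(0)=0$, then $p=u_r(t,0)$ solves $\dot p=-p^2-kc(0)/N$ and blows up.

A solution on $[0,t_*)$ is \emph{regular} if it is smooth, has the form \eqref{ansatz}, and $\nabla\bu$ is bounded on $[0,t]\times\R^N$ for each $t<t_*$. Admissible data have a unique maximal regular solution (Proposition \ref{proplife}). It \emph{breaks down} if its lifespan $t_c$ is finite, and then $\int_0^{t_c}\|\nabla\bu\|_\infty\,dt=\infty$.

\begin{theorem}[Sharp threshold in every dimension]\label{thmmain}
Let the data be admissible, and let $\Theta_N$ be the region in Definition \ref{deftheta}. If
\[
\big(\beta,u_0(\beta),v_0(\beta),\phi_{0r}(\beta),u_0'(\beta),v_0'(\beta),\rho_0(\beta)\big)\in\Theta_N
\]
for every $\beta>0$, then the solution of \eqref{rad} is global. Otherwise it breaks down.
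\end{theorem}

To define $\Theta_N$, put $C(r)=\int_0^rc(y)y^{N-1}dy$. Let $K(r)=r^{2-N}/(N-2)$ for $N\geq3$ and $K(r)=-\ln r$ for $N=2$, so that $K'=-r^{1-N}$. For $m>0$ and $L\in\R$ (with $L=0$ when swirl is not allowed), set
\begin{equation}\label{V}
V(r)=V(r;m,L)=k\int_0^r\frac{C(y)}{y^{N-1}}\,dy+kmK(r)+\frac{L^2}{2r^2}.
\end{equation}
For $E>\min V$, the equation $V=E$ has exactly two roots $R_-<R_+$ (Lemma \ref{lemV}). The travel time and the period are
\[
\tau(r;m,L,E)=\int_{R_-}^r\frac{dy}{\sqrt{2(E-V(y))}},\qquad T(m,L,E)=2\tau(R_+;m,L,E).
\]
The data at $\beta$ determine the initial acceleration $f_0=v_0^2/\beta-k\phi_{0r}$, the three parameters
\[
m=\int_0^\beta\rho_0y^{N-1}dy=C(\beta)-\beta^{N-1}\phi_{0r},\qquad L=\beta v_0,\qquad E=\tfrac12u_0^2+V(\beta;m,L),
\]
and their derivatives in $\beta$,
\begin{equation}\label{primes}
m'=\beta^{N-1}\rho_0,\qquad L'=v_0+\beta v_0',\qquad E'=u_0u_0'-f_0+km'K(\beta)+\frac{LL'}{\beta^2}.
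\end{equation}
Finally, let
\[
\D=m'\partial_m+L'\partial_L+E'\partial_E,\qquad A(r)=\D\big(E-V(r)\big)=E'-km'K(r)-\frac{LL'}{r^2}.
\]
The operator $\D$ acts with $r$, or $t$, held fixed. Without swirl, $A(\beta)=\beta\rho_0A_0$, where $A_0$ is the quantity introduced in \cite{BL}. We say that the shell $\beta$ is \emph{at rest} if $u_0=f_0=0$ there, and \emph{moving} otherwise.

\begin{definition}\label{deftheta}
The region $\Theta_N$ consists of the points of the following two kinds.
\begin{itemize}
\item The shell is at rest and
\begin{equation}\label{rest}
(u_0')^2<k\big(2\rho_0-c(\beta)\big)+\frac{Nv_0^2}{\beta^2}+\frac{4v_0v_0'}{\beta}.
\end{equation}
\item The shell is moving and
\begin{equation}\label{moving}
\D T=0,\qquad A(R_-)<0<A(R_+),\qquad |\Lambda|<-\D\tau(R_*).
\end{equation}
Here $R_*$ is the zero of $A$ in $(R_-,R_+)$, which is unique under the second condition, and
\[
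\Lambda=\frac1{|u_0|}+\D\tau(\beta)\quad\text{if }u_0\neq0,\qquad\Lambda=\frac{u_0'}{f_0}\quad\text{if }u_0=0.
\]
\end{itemize}
\end{definition}

All these quantities are given by quadratures. In the setting of \cite{BL} the criterion has a closed form, even with swirl.

\begin{theorem}[Four dimensions, constant background]\label{thmfour}
Let $N=4$ and let $c$ be constant. The solution with admissible data is global if and only if
\begin{equation}\label{four}
\Big(u_0'-\frac{u_0}{r}\Big)^2<k(2\rho_0-\bar\rho_0)+\frac{4v_0v_0'}{r}\qquad\text{for all }r>0,
\end{equation}
where $\bar\rho_0=c-4\phi_{0r}/r$. Global solutions are $2\pi/\sqrt{kc}$-periodic in time. All other solutions break down before time $2\pi/\sqrt{kc}$.
\end{theorem}

\begin{remark}
For $\bu_0=0$, condition \eqref{four} reads $2\rho_0>\bar\rho_0$. For $\rho_0=c$ and $v_0=0$, it reads $|u_0'-u_0/r|<\sqrt{kc}$. These differ from the formulas given for the same two cases in Section 4 of the arXiv version of \cite{R24b}. Our proof is independent of that paper.
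\end{remark}

The first condition in \eqref{moving} is an equality. The next theorem shows that small perturbations destroy it, unless the shell moves in a four-dimensional region with constant background.

\begin{theorem}[Rigidity]\label{thmrigid}
Let the data be admissible, and let $\beta>0$ satisfy $\rho_0(\beta)>0$. Let $S=[R_-,R_+]$ be the interval swept by the shell $\beta$, with $S=\{\beta\}$ if it is at rest. Suppose that $N\neq4$, or that there is no neighbourhood of $S$ on which $c$ is constant.

Then there are perturbations of $(\rho_0,u_0)$, arbitrarily small in $C^\infty$ and supported in any prescribed neighbourhood of $r=\beta$, for which the solution breaks down. They preserve admissibility, add no net charge, and leave $v_0$ unchanged.
\end{theorem}

In the next statement we measure the distance between admissible data by the norm $\|\rho_0\|_\infty+\|\nabla\bu_0\|_\infty$. The statement also holds for admissible data in $H^s\times H^{s+1}$, $s>N/2$, with that norm, and within the class of data without swirl.

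\begin{corollary}\label{corgen}
If $N=4$ and $c$ is constant, the subcritical data form a nonempty open set. In every other case they form a nowhere dense set.
\end{corollary}

It remains to ask whether this nowhere dense set contains more than the equilibrium $(\rho,\bu)=(c,0)$.

\begin{theorem}[Nontrivial global solutions]\label{thmnontriv}
\leavevmode
\begin{enumerate}
\item The equilibrium is the only global solution with admissible data and no swirl in each of the following cases:
\begin{itemize}
\item $N\in\{2,3\}$ and $c$ is nonincreasing;
\item $N\geq5$ and $c$ is nondecreasing;
\item $N=4$ and $c(r)$ takes each value only finitely many times on each bounded interval. This includes all strictly monotone $c$, and all nonconstant $c$ that are real analytic on $\R^4$.
\end{itemize}
\item Let $N\neq4$, $c_\infty>0$, and let $b\not\equiv0$ be a radial Schwartz function. For all small $\eps>0$, the background
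\[
c=c_\infty\Big(1+\frac{(N-1)(N-4)}{12}\,\eps^2b^2\Big)
\]
admits a nonstationary, time-periodic regular solution without swirl. The functions $\rho-c$ and $\bu$ are $O(\eps)$ in the Schwartz class.
\item Let $N\neq4$ be even and let $c$ be constant. There are nonstationary, time-periodic regular solutions with swirl that equal the equilibrium outside a ball.
\end{enumerate}
\end{theorem}

The choice $b=e^{-r^2}$ in part (2) gives a real analytic counterexample to the conjecture of \cite{R24a}. It also shows that the directions of monotonicity in part (1) cannot be reversed.

Section \ref{secprelim} reduces regularity to the positivity of $\eta$. Section \ref{secperiod} studies the period function. Theorem \ref{thmrigid} is proved in Section \ref{secblow}, and Theorems \ref{thmmain} and \ref{thmfour} and Corollary \ref{corgen} in Section \ref{secglobal}. Section \ref{secnontriv} contains the proof of Theorem \ref{thmnontriv}, and Section \ref{secfinal} some remarks.

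\section{Preliminary calculations}\label{secprelim}

Differentiating \eqref{V} gives
\begin{equation}\label{H}
V_{rr}+\frac{N-1}{r}V_r=H(r):=kc(r)+\frac{(4-N)L^2}{r^4}.
\end{equation}
The function $H$ does not depend on $m$.

\begin{lemma}\label{lemV}
The potential $V$ tends to $+\infty$ as $r\to0$ and as $r\to\infty$. It has exactly one critical point $r_e$, and $V_{rr}(r_e)=H(r_e)>0$. Moreover, $\partial r_e/\partial m>0$.
\end{lemma}
\begin{proof}
The limits follow from $m>0$ and $\inf c>0$. If $L=0$ or $N\leq4$, then $(r^{N-1}V_r)_r=r^{N-1}H>0$. If $c$ is constant, then $V_{rr}>0$ by \eqref{V}. In both cases the critical point is unique and nondegenerate. The last claim follows from $\partial_mV_r=-kr^{1-N}<0$.
\end{proof}

For $E>\min V$, let $P(t)=P(t;m,L,E)$ solve
\begin{equation}\label{P}
\ddot P=-V_r(P),\qquad P(0)=R_-,\qquad\dot P(0)=0.
\end{equation}
It is even and $T$-periodic, and it increases from $R_-$ to $R_+$ on $[0,T/2]$, with inverse $\tau$. Since $V_r(R_\pm)\neq0$, the implicit function theorem shows that $R_\pm$, $P$ and $T$ are smooth in $(m,L,E)$. So is $\tau$, for $R_-<r<R_+$.

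Along a characteristic $\dot R=u(t,R)$ of a regular solution, the enclosed mass and $rv$ are constant, by \eqref{mass} and \eqref{ang}. Hence \eqref{mom} and \eqref{poi} give
\begin{equation}\label{shell}
\ddot R=k\frac{m(\beta)-C(R)}{R^{N-1}}+\frac{L(\beta)^2}{R^3}=-V_r(R),\qquad R(0)=\beta,\quad\dot R(0)=u_0(\beta).
\end{equation}
From now on, $R(t,\beta)$ denotes the solution of \eqref{shell}, which exists for all $t\in\R$. The function $\eta=\partial_\beta R$ satisfies
\begin{equation}\label{eta}
\ddot\eta+V_{rr}(R)\eta=k\rho_0\Big(\frac\beta R\Big)^{N-1}+\frac{2LL'}{R^3},\qquad\eta(0)=1,\quad\dot\eta(0)=u_0'.
\end{equation}
It equals $\rho_0$ times the variable with the same name in \cite{BL}, which goes back to \cite{Tan}.

\begin{lemma}\label{lemfar}
As $\beta\to\infty$, the functions $R-\beta$, $\dot R$, $\eta-1$ and $\dot\eta$ tend to zero, uniformly on bounded time intervals.
\end{lemma}
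\begin{proof}
Write $m-C(R)=-\beta^{N-1}\phi_{0r}(\beta)+C(\beta)-C(R)$. While $|R-\beta|\leq1$, equation \eqref{shell} gives $\ddot R=O(|R-\beta|)+o(1)$. Gronwall's inequality yields $R-\beta\to0$, $\dot R\to0$ and $V_r(R)\to0$.

Since $c$ is Lipschitz, \eqref{H} now gives $V_{rr}(R)=kc(\beta)+o(1)$. The right side of \eqref{eta} is also $kc(\beta)+o(1)$. Thus $\eta-1$ solves a linear equation with a bounded coefficient, whose source and data are $o(1)$.
\end{proof}

\begin{proposition}\label{proplife}
For admissible data, let
\[
t_c=\inf\{t>0:\ \eta(t,\beta)\leq0\text{ for some }\beta>0\}.
\]
Then $t_c>0$, and there is a regular solution on $[0,t_c)$, unique up to adding a function of time to $\phi$. If $t_c<\infty$, then $\int_0^{t_c}\|\nabla\bu\|_\infty\,dt=\infty$, so the solution is maximal.
\end{proposition}
\begin{proof}
For a radial function $g$, let $\bar g(r)=N\int_0^1g(ry)y^{N-1}dy$. The ratio $a=R/\beta$ solves
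\[
\ddot a=\frac{k\bar\rho_0(\beta)}{Na^{N-1}}-\frac kN\,\bar c(\beta a)\,a+\frac{(v_0/\beta)^2}{a^3},\qquad a(0)=1,\quad\dot a(0)=\frac{u_0}\beta.
\]
The equation and the data extend to smooth even functions of $\beta\in\R$. At $\beta=0$ the solution is positive and global by conservation of energy, because $\rho_0(0)>0$. Hence $a(t,|\bx|)$ is smooth and positive on $\R\times\R^N$, and $\eta(t,0)=a(t,0)>0$. Lemma \ref{lemfar} and compactness show that $t_c>0$. They also show that, if $t_c<\infty$, then $\eta(t_c,\beta_c)=0$ for some $\beta_c>0$.

For $t<t_c$, the map $\bx\mapsto a\bx$ is a diffeomorphism of $\R^N$ with Jacobian $a^{N-1}\eta$. With $\beta=|\bx|$, define
\[
\rho(t,a\bx)=\frac{\rho_0}{a^{N-1}\eta},\qquad\bu(t,a\bx)=\dot a\,\bx+\frac{v_0}{\beta a}J\bx,
\]
and let $\phi$ be a smooth radial solution of \eqref{poi}. These functions are smooth, and they solve \eqref{rad} by \eqref{shell}. The gradient of $\bu$ is controlled by
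\[
u_r=\frac{\dot\eta}\eta,\qquad\frac ur=\frac{\dot a}a,\qquad\frac vr=\frac{v_0}{\beta a^2},\qquad v_r=\frac{v_0'+v_0/\beta}{a\eta}-\frac vr.
\]
By Lemma \ref{lemfar}, these are bounded on $[0,t]\times\R^N$ for $t<t_c$.

Uniqueness holds because the characteristics of every regular solution obey \eqref{shell}. Finally, if $t_c<\infty$, then $\int_0^tu_r(s,R(s,\beta_c))\,ds=\ln\eta(t,\beta_c)\to-\infty$ as $t\to t_c$.
\end{proof}

\section{The period function}\label{secperiod}

The dimension enters through the constant
\[
\nu=\frac{(N-1)(N-4)}9.
\]

\begin{lemma}\label{lemfreq}
Let $\ddot R=-V_r(R)$, and put $q=\dot R/R$ and $Z=R^{(N-1)/3}\dot R$. Then
\begin{equation}\label{Z}
\ddot Z+\big(H(R)-\nu q^2\big)Z=0.
\end{equation}
Consequently, on each nonconstant orbit,
\begin{equation}\label{freq}
\frac{4\pi^2}{T^2}=\langle H(R)\rangle-\nu\langle q^2\rangle,
\end{equation}
where $\langle\cdot\rangle$ is an average over half a period with a positive weight. In particular, $T\to2\pi/\sqrt{H(r_e)}$ as $E\downarrow\min V$.
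\end{lemma}
\begin{proof}
Let $\alpha=(N-1)/3$. By \eqref{H}, $\dddot R=-(H+3\alpha\ddot R/R)\dot R$. Therefore
\[
\ddot Z=R^\alpha\dddot R+3\alpha R^{\alpha-1}\dot R\ddot R+\alpha(\alpha-1)R^{\alpha-2}\dot R^3=\big(-H+\alpha(\alpha-1)q^2\big)Z,
\]
and $\alpha(\alpha-1)=\nu$. For $R=P$, the function $Z$ is positive on $(0,T/2)$ and vanishes at both ends. Multiply \eqref{Z} by $\sin(2\pi t/T)$ and integrate by parts twice on this interval. This gives \eqref{freq}, with weight proportional to $Z\sin(2\pi t/T)$.
\end{proof}

For $0<r_1<r_2$ and $j=0,1,2$, let $\mu_j(r_1,r_2)=\int_{r_1}^{r_2}K(r)^j\,dr$.

\begin{lemma}\label{lemconvex}
The map $(r_1,r_2)\mapsto(\mu_0,\mu_1)$ is a local real analytic diffeomorphism. Thus, locally, $\mu_2=\Phi(\mu_0,\mu_1)$ with $\Phi$ real analytic. The Hessian of $\Phi$ is positive definite.
\end{lemma}
\begin{proof}
Write $K_i=K(r_i)$. The Jacobian of the map is $K_1-K_2>0$. Since $(K-K_1)(K-K_2)$ vanishes at both endpoints,
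\[
d\mu_2=-K_1K_2\,d\mu_0+(K_1+K_2)\,d\mu_1.
\]
In this proof, let dots denote derivatives along a line traversed at constant nonzero velocity in the $(\mu_0,\mu_1)$ plane. Then $\dot\mu_0=\dot r_2-\dot r_1$ and $\dot\mu_1=K_2\dot r_2-K_1\dot r_1$. Hence
\[
\ddot\mu_2=\dot K_1(\dot\mu_1-K_2\dot\mu_0)+\dot K_2(\dot\mu_1-K_1\dot\mu_0)=(K_2-K_1)\big(K'(r_1)\dot r_1^2+K'(r_2)\dot r_2^2\big).
\]
This is positive because $K'<0$.
\end{proof}

The next proposition is the main step toward Theorem \ref{thmrigid}.

\begin{proposition}\label{propiso}
Fix $L$. Let $m_0>0$ and $E_0>\min V(\cdot\,;m_0,L)$. Suppose that $T(m,L,E)$ equals a constant $T_0$ for all $(m,E)$ near $(m_0,E_0)$. Then $N=4$, and $c$ is constant on $\{r:V(r;m_0,L)<E_0\}$.
\end{proposition}
\begin{proof}
For $j=0,1,2$, define the smooth functions
\[
I_j(m,E)=\int_{R_-}^{R_+}\frac{K^j\,dr}{\sqrt{E-V}}=\sqrt2\int_0^{T/2}K(P)^j\,dt,\qquad M_j(m,E)=\mu_j(R_-,R_+).
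\]

\emph{Step 1: the $I_j$ are polynomials in $E$ near $E_0$.} The function $G_j=2\int_{R_-}^{R_+}K^j\sqrt{E-V}\,dr$ satisfies $\partial_EG_j=I_j$ and $\partial_mG_j=-kI_{j+1}$. Hence
\[
\partial_mI_j=-k\,\partial_EI_{j+1},\qquad j=0,1.
\]
On a rectangle about $(m_0,E_0)$, the function $I_0=T/\sqrt2$ is constant. So on this rectangle $I_1$ is independent of $E$, and $I_2$ is affine in $E$.

In Steps 2--4 we fix $m$ near $m_0$ and shift the energy so that $\min V=0$. Let $p_j$ be the polynomial that agrees with $I_j$ near $E_0$, and let $d_j=I_j-p_j$. By Lemma \ref{lemfreq}, the $d_j$ are bounded on $(0,E_0]$. Put
\[
E_1=\inf\{E>0:\ d_0=d_1=d_2=0\text{ on }[E,E_0]\}<E_0.
\]
We claim that $E_1=0$. Suppose instead that $E_1>0$.

\emph{Step 2: complex extension.} We have $\int_x^y(e-x)^{-1/2}(y-e)^{-1/2}de=\pi$ for $x<y$. Fubini's theorem therefore gives Abel's formula
\begin{equation}\label{abel}
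\pi M_j(E)=\int_0^E\frac{I_j(e)}{\sqrt{E-e}}\,de.
\end{equation}
For $z\neq0$ with $\operatorname{Im}z\geq0$, define
\[
\pi\mathcal M_j(z)=\sqrt z\int_0^1\frac{p_j(\theta z)}{\sqrt{1-\theta}}\,d\theta+\int_0^{E_0}\frac{d_j(e)}{\sqrt{z-e}}\,de,
\]
taking the arguments of $z$ and $z-e$ in $[0,\pi]$. These functions are holomorphic in the open upper half plane. They are continuous up to the real axis, because the $d_j$ are bounded and the kernels are uniformly integrable. For $0<E\leq E_0$, formula \eqref{abel} gives
\[
\mathcal M_j(E)=M_j(E)-iy_j(E),\qquad y_j(E)=\frac1\pi\int_E^{E_0}\frac{d_j(e)}{\sqrt{e-E}}\,de.
\]
The $y_j$ are real and continuous, and they vanish on $[E_1,E_0]$.

\emph{Step 3: a relation between the $\mathcal M_j$.} Apply Lemma \ref{lemconvex} at the turning points of energy $E_1$. For real $E$ near $E_1$, on either side of it,
\begin{equation}\label{realrel}
M_2=\Phi(M_0,M_1).
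\end{equation}
Extend $\Phi$ holomorphically to a complex neighbourhood of $(M_0(E_1),M_1(E_1))$. The function $\mathcal M_2-\Phi(\mathcal M_0,\mathcal M_1)$ is holomorphic in a small upper half disc centred at $E_1$, and continuous up to its diameter. It vanishes on the right half of the diameter. By Schwarz reflection and the identity theorem, it vanishes on the whole half disc. Thus, writing $M=(M_0,M_1)$ and $y=(y_0,y_1)$, we have
\begin{equation}\label{complexrel}
M_2-iy_2=\Phi(M-iy)
\end{equation}
for all real $E$ near $E_1$.

\emph{Step 4: convexity.} Take the real part of \eqref{complexrel} and subtract \eqref{realrel}. Taylor's formula gives
\[
0=-\tfrac12\,y\cdot\nabla^2\Phi(M)\,y+O(|y|^3),
\]
uniformly for $E$ near $E_1$. The Hessian is positive definite, and $y\to0$ as $E\to E_1$. Therefore $y=0$ near $E_1$, and \eqref{complexrel} then gives $y_2=0$ there. Another use of Fubini's theorem yields
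\[
\int_E^{E_0}d_j(e)\,de=\int_E^{E_0}\frac{y_j(e)}{\sqrt{e-E}}\,de=0
\]
for $E$ near $E_1$. So all the $d_j$ vanish near $E_1$, which contradicts the definition of $E_1$. The claim follows.

\emph{Step 5: conclusion.} Take $m=m_0$. Since $I_0$ and $I_1$ are constant on $(0,E_0]$, formula \eqref{abel} shows that $M_0$ and $M_1$ are constant multiples of $\sqrt E$. By Lemma \ref{lemconvex}, $R_\pm$ are real analytic functions of $E\in(0,E_0)$. Their derivatives $1/V_r(R_\pm)$ do not vanish. Hence $V$, and with it $H$, is real analytic on each of the intervals $(R_-(E_0),r_e)$ and $(r_e,R_+(E_0))$.

For every $m$ near $m_0$, we have shown that $T=T_0$ down to the bottom of the well. Lemma \ref{lemfreq} gives $H(r_e(m))=4\pi^2/T_0^2$. Since $H$ is independent of $m$ and $\partial r_e/\partial m>0$, it follows that $H=4\pi^2/T_0^2$ near $r_e(m_0)$. By analyticity, this holds on all of $(R_-(E_0),R_+(E_0))$.

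Now \eqref{freq} reduces to $\nu\langle q^2\rangle=0$. Hence $N=4$, and then $kc=H$ is constant on that interval.
\end{proof}

\section{Blow up of solutions}\label{secblow}

We first give an infinitesimal form of the phase mixing argument of \cite{Da,CS}.

\begin{proposition}\label{propmix}
If the shell $\beta$ is moving and $\D T\neq0$, then $\eta(t,\beta)<0$ for some $t>0$.
\end{proposition}
\begin{proof}
Nearby shells are also moving, and their period $T(\beta)$ has derivative $\D T$. Differentiating $R(t+nT(\beta),\beta)=R(t,\beta)$ in $\beta$ gives
\begin{equation}\label{secular}
\eta(t+nT,\beta)=\eta(t,\beta)-n\,(\D T)\,\dot R(t,\beta),\qquad n\in\mathbb N.
\end{equation}
The velocity $\dot R$ takes both signs. Choose $t\geq0$ with $(\D T)\dot R>0$, and take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrigid}]
Let $\chi\in C_c^\infty(0,\infty)$ equal one near $\beta$, with support in the prescribed neighbourhood and in $\{\rho_0>0\}$. For small $\eps\in\R^4$, replace $m(r)$ and $u_0(r)$ by
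\[
m(r)+\big(\eps_1+\eps_2(r-\beta)\big)\chi(r),\qquad u_0(r)+\big(\eps_3+\eps_4(r-\beta)\big)\chi(r),
\]
and recover the density from $\rho_0=r^{1-N}m'$. The new data are admissible, and no net charge has been added.

Suppose that $\D T=0$ at $\beta$ for every sufficiently small $\eps$ with $u_0(\beta)+\eps_3\neq0$. Recall that
\[
\D T=m'\,T_m+L'\,T_L+E'\,T_E.
\]
The values of $(m,L,E)$ at $\beta$ depend only on $\eps_1$ and $\eps_3$. By \eqref{primes}, varying $\eps_4$ changes $E'$ and fixes $m'$ and $L'$. Hence $T_E=0$. Varying $\eps_2$ then shows that $T_m=0$.

The map $(\eps_1,\eps_3)\mapsto(m,E)$ is a local diffeomorphism wherever $u_0(\beta)+\eps_3\neq0$. Take $\eps_1=0$ and a small $\eps_3\neq0$ with $\eps_3u_0(\beta)\geq0$. We find that $T$ is constant in $(m,E)$ near a point $(m(\beta),E_0)$, where $E_0$ exceeds the unperturbed energy $E(\beta)$. By Proposition \ref{propiso}, $N=4$ and $c$ is constant on $\{V<E_0\}$. This set is a neighbourhood of $S$, contrary to the hypothesis.

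So there are arbitrarily small $\eps$ for which the shell $\beta$ is moving and $\D T\neq0$. These data lead to breakdown by Propositions \ref{propmix} and \ref{proplife}.
\end{proof}

\section{Global solution}\label{secglobal}

We now determine the sign of $\eta$ on the shells that Proposition \ref{propmix} does not exclude.

\begin{lemma}\label{lemosc}
Let $\ddot\zeta+\omega^2\zeta=g$, $\zeta(0)=1$ and $\dot\zeta(0)=d$, with constants $\omega>0$ and $g,d\in\R$. Then $\zeta(t)>0$ for all $t\geq0$ if and only if $d^2<2g-\omega^2$.
\end{lemma}
\begin{proof}
The minimum of $\zeta$ is $g/\omega^2-\big((1-g/\omega^2)^2+d^2/\omega^2\big)^{1/2}$. It is positive exactly when the stated inequality holds.
\end{proof}

\begin{proposition}\label{propmoving}
For a moving shell, $\eta(t,\beta)>0$ for all $t\geq0$ if and only if \eqref{moving} holds.
\end{proposition}
\begin{proof}
By Proposition \ref{propmix}, we may assume that $\D T=0$ at $\beta$. Since $(\dot P,\ddot P)$ never vanishes, there is a smooth phase $\vartheta$, defined near $\beta$, with
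\[
R(t,\beta)=P\big(t+\vartheta(\beta);m(\beta),L(\beta),E(\beta)\big).
\]
Differentiating in $\beta$ and shifting time gives
\begin{equation}\label{split}
\eta(t-\vartheta,\beta)=\D P(t)+\vartheta'\dot P(t).
\end{equation}
The function $\D P$ is even, and it is $T$-periodic because $\D T=0$. The function $\dot P$ is odd, $T$-periodic, and positive on $(0,T/2)$. Hence $\eta$ is positive for all $t\geq0$ if and only if
\begin{equation}\label{evenodd}
\D P(t)>|\vartheta'|\,\dot P(t)\qquad\text{for }0\leq t\leq T/2.
\end{equation}

We first check that $|\vartheta'|=|\Lambda|$. If $u_0\neq0$, we may take $\vartheta=\pm\tau(\beta;m,L,E)$, and this follows by differentiation. If $u_0=0$, we may take $\vartheta(\beta)\in\{0,T/2\}$. The time derivative of the even periodic function $\D P$ vanishes at these points. So \eqref{split} gives $u_0'=\dot\eta(0)=\vartheta'f_0$.

At $t=0$ and $t=T/2$, condition \eqref{evenodd} says that $\D R_\pm>0$. Differentiating $V(R_\pm)=E$ gives $\D R_\pm=A(R_\pm)/V_r(R_\pm)$. Thus the two endpoint conditions are $A(R_-)<0<A(R_+)$.

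Assume that they hold. Then $A$ is not constant, so $A_r=km'r^{1-N}+2LL'r^{-3}$ has at most one positive zero. It follows that $A$ has exactly one zero $R_*$ in $(R_-,R_+)$, and that it is negative before $R_*$ and positive after it.

For $0<t<T/2$, applying $\D$ to the identity $\tau(P(t))=t$ gives
\[
\frac{\D P(t)}{\dot P(t)}=-(\D\tau)(P(t)).
\]
Moreover,
\[
\partial_r(-\D\tau)=-\D\big(2(E-V)\big)^{-1/2}=\frac{A(r)}{\big(2(E-V(r))\big)^{3/2}}.
\]
So $-\D\tau$ attains its minimum over $(R_-,R_+)$ at $R_*$. The interior part of \eqref{evenodd} is therefore equivalent to $|\Lambda|<-\D\tau(R_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By Proposition \ref{proplife}, the solution is global if and only if $\eta(t,\beta)>0$ for all $t\geq0$ and $\beta>0$. Moving shells are covered by Proposition \ref{propmoving}. For a shell at rest, $R\equiv\beta$ and $V_r(\beta)=0$. By \eqref{H}, equation \eqref{eta} becomes
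\[
\ddot\eta+\Big(kc(\beta)+\frac{(4-N)v_0^2}{\beta^2}\Big)\eta=k\rho_0+\frac{2v_0^2}{\beta^2}+\frac{2v_0v_0'}\beta.
\]
The coefficient of $\eta$ is positive by Lemma \ref{lemV}, and Lemma \ref{lemosc} gives \eqref{rest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfour}]
Here $V=kcr^2/8+(km+L^2)/(2r^2)$, so \eqref{shell} is the Ermakov--Pinney equation \cite{Pi}. As is classical, $Y=R^2/2$ solves a linear equation:
\begin{equation}\label{Y}
\ddot Y=\dot R^2-RV_r=2E-2V-RV_r=2E-kcY.
\end{equation}
The function $\zeta=\beta^{-1}\partial_\beta Y=R\eta/\beta$ has the sign of $\eta$. It satisfies
\[
\ddot\zeta+kc\,\zeta=\frac{2E'}\beta,\qquad\zeta(0)=1,\qquad\dot\zeta(0)=u_0'+\frac{u_0}\beta.
\]
Since $E=\frac12(u_0^2+v_0^2)+kc\beta^2/8+km/(2\beta^2)$ and $m=\beta^4\bar\rho_0/4$, we have
\[
\frac{4E'}\beta-kc=\frac{4u_0u_0'}\beta+\frac{4v_0v_0'}\beta+k(2\rho_0-\bar\rho_0).
\]
By Lemma \ref{lemosc}, $\zeta$ stays positive exactly when $(u_0'+u_0/\beta)^2$ is less than this quantity. That is \eqref{four}. The statements about time follow because $R$ and $\zeta$ are $2\pi/\sqrt{kc}$-periodic.
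\end{proof}

\begin{remark}
The Hill equation in \cite[Assumption 3.2]{BL} is $\ddot f+V_{rr}(R)f=0$ with $L=0$, the linearization of \eqref{shell} at fixed $m$. By \eqref{Y}, all solutions of \eqref{shell} are $2\pi/\sqrt{kc}$-periodic. Differentiating with respect to the initial values shows that the assumption is true.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corgen}]
Let $N=4$ and let $c$ be constant. The right side of \eqref{four} minus its left side is continuous on $[0,\infty]$. It equals $k\rho_0(0)+4v_0'(0)^2>0$ at the origin and $kc$ at infinity. For subcritical data it therefore has a positive lower bound, and this persists under small perturbations. The equilibrium is subcritical.

In the other cases, consider the data that have a moving shell with $\D T\neq0$. They are supercritical, and they form an open set by \eqref{primes} and the smoothness of $T$. The proof of Theorem \ref{thmrigid} shows that this set is dense. Indeed, if $N\neq4$, we apply it at a small $\beta$, where $\rho_0>0$. If $N=4$, we apply it at a point with $c'(\beta)\neq0$. Should $\rho_0$ vanish there, we first transfer an arbitrarily small smooth amount of mass to that point from near the origin.
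\end{proof}

\section{Nontrivial global solutions}\label{secnontriv}

\begin{proof}[Proof of Theorem \ref{thmnontriv}(1)]
Consider a global solution without swirl, so that $H=kc$. If all shells are at rest, it is the equilibrium. Otherwise, let $(\beta_1,\beta_2)$, with $0\leq\beta_1<\beta_2\leq\infty$, be a component of the open set of moving shells.

By Proposition \ref{propmix}, these shells have a common period $T_0$. Put $c_*=4\pi^2/(kT_0^2)$. The finite endpoints of the component do not move, and $R$ is strictly increasing in $\beta$. Hence the shells remain in $(\beta_1,\beta_2)$. On each of them, \eqref{freq} reads
\begin{equation}\label{balance}
k\,\langle c(R)-c_*\rangle=\nu\langle q^2\rangle,\qquad\text{with }\langle q^2\rangle>0.
\end{equation}

As $\beta\uparrow\beta_2$, we have $R-\beta\to0$ and $q\to0$ uniformly on $[0,T_0]$. This follows from continuous dependence if $\beta_2<\infty$, and from Lemma \ref{lemfar} otherwise. Thus \eqref{balance} gives $c(\beta)\to c_*$.

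If $N\in\{2,3\}$ and $c$ is nonincreasing, then $c\geq c_*$ on $(\beta_1,\beta_2)$, while $\nu<0$. This contradicts \eqref{balance}. If $N\geq5$ and $c$ is nondecreasing, then $c\leq c_*$ there, while $\nu>0$. This is again a contradiction.

If $N=4$, then \eqref{balance} shows that $c$ takes the value $c_*$ in the interval swept by each shell. As $\beta\downarrow\beta_1$, these intervals shrink to $\beta_1$ without containing it. So $c$ takes the value $c_*$ infinitely often in a bounded interval, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnontriv}(2)]
Rescale time so that $kc_\infty=1$. Then $kc=1+\sigma\eps^2b^2$ with $\sigma=3\nu/4$. Label each shell by its equilibrium radius $r=|\bx|$, so that $m=C(r)$, and write
\[
R=r(1+\delta y),\qquad\delta=\eps b(\bx).
\]
We shall choose the amplitude of $y$ so that every shell is $2\pi$-periodic. The choice must be smooth across the zeros of $b$. For this purpose, note that $b((1+\delta z)\bx)=b(\bx)h(z)$, where
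\[
h(z)=1+\eps z\int_0^1\bx\cdot\nabla b\big((1+\theta\delta z)\bx\big)\,d\theta.
\]
For $|z|\leq3$ and small $|\eps|$, the function $h$ and all its derivatives in $(z,\eps,\bx)$ are bounded uniformly in $\bx$.

The equation $\ddot R=-V_r(R)$ is satisfied if
\begin{equation}\label{yeq}
\ddot y=-(1+\delta y)^{1-N}\int_0^y\big(1+\sigma\delta^2h(z)^2\big)(1+\delta z)^{N-1}dz.
\end{equation}
Impose $y(0)=\lambda\in[1/2,2]$ and $\dot y(0)=0$. For $\eps=0$ the solution is $\lambda\cos t$. So for small $|\eps|$ it exists on $[0,2\pi]$, and all its derivatives in $(t,\lambda,\eps,\bx)$ are bounded uniformly in $\bx$.

Let $\tilde Z=(1+\delta y)^{(N-1)/3}\dot y$. Then
\[
\frac{d^2\tilde Z}{dt^2}+\tilde Z=-\delta^2Q\tilde Z,\qquad Q=\sigma h(y)^2-\frac{\nu\dot y^2}{(1+\delta y)^2}.
\]
This is \eqref{Z} when $r\delta\neq0$. It is immediate from \eqref{yeq} when $\delta=0$, and it extends to $r=0$ by continuity. Multiplying by $\sin t$ and integrating, with $\tilde Z(0)=0$, we obtain
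\[
\tilde Z(\pi)=-\delta^2\Psi,\qquad\Psi(\lambda,\eps,\bx):=\int_0^\pi Q\tilde Z\sin t\,dt.
\]
At $\eps=0$,
\[
\Psi(\lambda,0,\bx)=-\lambda\int_0^\pi(\sigma-\nu\lambda^2\sin^2t)\sin^2t\,dt=\frac{3\pi\nu}8\,\lambda(\lambda^2-1).
\]
Since $\nu\neq0$, the zero $\lambda=1$ is simple. The implicit function theorem applies uniformly in $\bx$. For small $\eps$, it gives a unique zero $\lambda(\eps,\bx)$ near $1$, which is smooth and radial in $\bx$ and has bounded derivatives. With this choice $\dot y(0)=\dot y(\pi)=0$. By time reversibility, $y$ is $2\pi$-periodic.

The maps $\mathbf X_t(\bx)=(1+\eps by)\bx$ differ from the identity by $O(\eps)$ in the Schwartz class, uniformly in $t$. They are therefore diffeomorphisms for small $\eps$. Set
\[
\rho(t,\mathbf X_t(\bx))=\frac{c(\bx)}{\det\nabla\mathbf X_t(\bx)},\qquad\bu(t,\mathbf X_t(\bx))=\partial_t\mathbf X_t(\bx).
\]
The mass enclosed by the shell $r$ is $C(r)$, so \eqref{yeq} gives the momentum equation. This solution is regular and periodic, and it has the stated size. It is nonstationary because $\bu$ vanishes at $t=0$ but not at all times.
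\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnontriv}(3)]
Normalize $kc=1$. A shell with $L=\omega r^2$ and $km=(1/N-\omega^2)r^N$ has equilibrium radius $r$. Writing $R=r\xi$, its equation becomes
\[
\ddot\xi=\Big(\frac1N-\omega^2\Big)\xi^{1-N}-\frac\xi N+\frac{\omega^2}{\xi^3},
\]
which does not involve $r$. Put $\xi=1+\delta y$, with $y(0)=1$ and $\dot y(0)=0$. The equation for $y$ is smooth through $\delta=0$, where it reads $\ddot y=-(1+(4-N)\omega^2)y$. Hence the period $T(\omega,\delta)$ of $y$ is smooth for small $(\omega,\delta)$, and $\partial_\omega T(\omega,0)\neq0$ if $\omega\neq0$.

Choose radial functions $b,\chi\in C_c^\infty(\R^N)$ with $b\not\equiv0$ and $\chi=1$ on the support of $b$. Fix a small $\omega_*>0$. The implicit function theorem gives a smooth $g$ with $g(0)=\omega_*$ and $T(g(\delta),\delta)=T(\omega_*,0)$. Set
\[
\delta(r)=\eps b(r),\qquad\omega(r)=\chi(r)\,g(\eps b(r)).
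\]
All moving shells then have the period $T(\omega_*,0)$. The reference density
\[
r^{1-N}m'(r)=k^{-1}\big(1-N\omega^2-r(\omega^2)'\big)
\]
is smooth and equals $c$ outside the support of $\chi$. It is positive if first $\omega_*$ and then $\eps$ are small.

As before, the maps $\mathbf X_t=\xi\bx$ are diffeomorphisms for small $\eps$. Push the reference density forward by $\mathbf X_t$, and set $\bu(t,\mathbf X_t)=\dot\xi\,\bx+\omega\xi^{-1}J\bx$. This is the required solution.
\end{proof}

\section{Final remarks}\label{secfinal}

Formula \eqref{freq} explains the two roles of dimension four. Neighbouring shells of a global solution must oscillate with the same frequency. For $N=4$, the square of this frequency is an average of $kc$ alone. A constant background then synchronizes all shells, while a strictly monotone or nonconstant analytic one leaves no nontrivial global solution without swirl. For $N\neq4$, the frequency also depends on the amplitude and the swirl. This rules out open sets of subcritical data, but it allows the effects to cancel along special solutions.

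Theorem \ref{thmmain} decides the fate of any given admissible data. Theorem \ref{thmnontriv}, however, does not list all backgrounds that admit a nontrivial global solution. We have also not treated backgrounds that decay at infinity, where trapped and escaping shells can coexist, or swirl with a variable background in dimensions $N\geq6$, where $V$ may have several wells.

\end{document}
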